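\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Random walks which prefer unvisited edges.\\
A short proof of the cover time bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edge-process, or $E$-process, is a walk which leaves a vertex by an unvisited edge if it can, and by a random edge if it cannot. A theorem of Berenbrink, Cooper and Friedetzky says that, on a connected $\ell$-good graph with $n$ vertices and bounded even degrees, its vertex cover time is
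\[
O\left(n+\frac{n\log n}{\ell(1-\lambda_{\max})}\right),
\]
however the unvisited edges are chosen.

We give a short, self-contained proof. An unvisited vertex forces a long induced path which a simple random walk has missed, and one Rayleigh quotient bounds the probability of missing a path. No mixing times, hitting time identities or graph contractions are used. The original argument gives the bound with $\min(\ell,\log n)$ in place of $\ell$. Ours gives it for every $\ell$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected simple graph with $n\ge3$ vertices, $m$ edges and maximum degree $\Delta$. An \emph{$E$-process} on $G$ moves a particle as follows.
\begin{quote}
When some edge at the current vertex has never been crossed, the particle crosses such an edge, selected by a rule $\mathcal A$.

Otherwise it steps to a uniformly random neighbour.
\end{quote}
The rule $\mathcal A$ is arbitrary. It may be randomised, and may depend on the whole history. The \emph{vertex cover time} $C_G$ is the expected number of steps needed to visit all vertices, maximised over the start vertex.

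A simple random walk has cover time at least $(1-o(1))n\log n$ on every graph \cite{Fe}. Berenbrink, Cooper and Friedetzky \cite{BCF} showed that the $E$-process can have linear cover time when all degrees are even. Orenshtein and Shinkar \cite{OS} studied the process independently, as the \emph{greedy random walk}. For regular graphs of even degree and girth $g$, they bounded the edge cover time by $m+O(m\log n/(g(1-\lambda_{\max})))$. Their proof needs every run of unvisited edges to be long, which can fail in the graphs considered here. For random regular graphs and the uniform rule, the asymptotic cover time was found by Cooper and Frieze \cite{CF} for even degree, and by Johansson \cite{Jo} for odd degree at least five.

Call a graph \emph{even} if all its degrees are even. Following \cite{BCF}, $G$ is \emph{$\ell$-good} if, for each vertex $v$, every even subgraph which includes all the edges at $v$ has at least $\ell$ vertices. Let $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n$ be the eigenvalues of the simple random walk on $G$, and put
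\[
\gamma=1-\lambda_2,\qquad \lambda_{\max}=\max(|\lambda_2|,|\lambda_n|).
\]
We prove Theorem 1 of \cite{BCF} in the following form.

\begin{theorem}\label{main}
Let $G$ be connected, even and $\ell$-good. For every rule $\mathcal A$,
\[
C_G\le m+O\left(\frac{\Delta\, m\log n}{\ell\gamma}\right),
\]
where the implied constant is absolute. In particular, if $\Delta$ is bounded, then
\[
C_G=O\left(n+\frac{n\log n}{\ell(1-\lambda_{\max})}\right).
\]
\end{theorem}

Some remarks place the theorem and its proof in context. References to the proof in \cite{BCF} are to the arXiv version of April 2012.
\begin{itemize}
\item[i)] The second bound follows from the first, as $m\le\Delta n/2$ and $\gamma\ge1-\lambda_{\max}$. In \cite{BCF} the walk is made lazy so that $\lambda_{\max}=\lambda_2$. The gap is then $\gamma/2$, so that convention is covered too.

\item[ii)] The argument of \cite{BCF} ends, in its Lemma 11, with a high probability bound of
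\begin{equation}\label{old}
O\left(n+\frac{n\log n}{\min(\ell,\log n)(1-\lambda_{\max})}\right)
\end{equation}
steps. To estimate the chance of missing a set, it contracts the set to a vertex, compares eigenvalue gaps, uses an identity for hitting times from stationarity, and restarts the walk after mixing. It then enumerates connected subgraphs. Here Lemma \ref{avoid} replaces all the random walk estimates, and paths replace subgraphs. The bound \eqref{old} then takes one line, \eqref{short}.

\item[iii)] When $\ell/\log n\to\infty$, the bound \eqref{old} is weaker than the theorem (see Section \ref{examples}). Lemmas \ref{diam}, \ref{rays} and \ref{count} are needed only for this range. The new point is that, in an $\ell$-good graph, a path which is expensive to enumerate has many long disjoint paths attached to it, and these make it easy to hit.

\item[iv)] The parity argument and the embedded simple random walk are from \cite{BCF,OS}, and the plan of a union bound over missed sets is from \cite{BCF}. Bounding the chance of missing a set by the norm of the killed walk is a standard method; see \cite{AKS} and \cite[Chapter 3]{AF}. The length scale $\gamma^{-1/2}$ which we exploit also governs the hitting time bound of Oliveira and Peres \cite{OP}. Lemma \ref{diam} is classical \cite{AM,CFM}. The weighting in Lemma \ref{count} goes back to work on induced cycles \cite{PG,KNV}. Everything needed is proved below.
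\end{itemize}

\subsection{Random walk properties}

From now on $G$ is connected and even, and logarithms are natural. Let $P$ be the transition matrix of the simple random walk, and $\pi_x=d(x)/2m$ its stationary distribution. Note that $\pi_x\ge1/m$, $n\le m$ and $0<\gamma\le2$.

The matrix $P$ is self-adjoint for the inner product $\ip fg=\sum_x\pi_xf(x)g(x)$. Write $\bar f=\ip f1$ and $\Var f=\|f-\bar f\|^2$. The variational description of $\lambda_2$ reads
\begin{equation}\label{gap}
\cE(f):=\ip f{(I-P)f}=\frac1{2m}\sum_{\{x,y\}\in E}(f(x)-f(y))^2\ \ge\ \gamma\Var f .
\end{equation}

\paragraph{Missing a vertex set}
A \emph{ray} of length $k$ from a set $S\subseteq V$ is a path $y_0y_1\dots y_k$ with $y_0\in S$ and $y_1,\dots,y_k\notin S$. Rays are \emph{disjoint} if they share no vertex outside $S$.

\begin{lemma}\label{avoid}
Suppose $S$ has $b$ disjoint rays of length $k$, where $b,k\ge0$. From any start $u$, a simple random walk misses $S$ in steps $0,\dots,t$ with probability at most $\sqrt m\,e^{-\kappa t}$, where
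\[
\kappa=\frac{|S|+bk}{m(3/\gamma+4k^2)}.
\]
\end{lemma}

\begin{proof}
Let $A$ consist of $S$ and the vertices of the rays, so $|A|=|S|+bk\le m$. Let $f$ vanish on $S$. By Cauchy--Schwarz, each vertex of a ray satisfies $f(y_i)^2\le k\sum_{j=1}^k(f(y_j)-f(y_{j-1}))^2$. The rays share no edges, so $\sum_{x\in A}f(x)^2\le2mk^2\cE(f)$. Now use $\|f\|^2=\Var f+\bar f^{\,2}$, then $\bar f^{\,2}\le2(f(x)-\bar f)^2+2f(x)^2$ and $1/m\le\pi_x$, and finally \eqref{gap}:
\[
\frac{|A|}m\|f\|^2\le\Var f+\frac1m\sum_{x\in A}\bar f^{\,2}
\le3\Var f+\frac2m\sum_{x\in A}f(x)^2\le\left(\frac3\gamma+4k^2\right)\cE(f).
\]
Thus $\ip f{Pf}\le(1-\kappa)\|f\|^2$.

Let $Q$ be $P$ with the rows and columns of $S$ set to zero. For any $g$, taking $f=|g|1_{V\setminus S}$ gives $|\ip g{Qg}|\le\ip f{Pf}\le e^{-\kappa}\|g\|^2$. As $Q$ is self-adjoint, $\|Q\|\le e^{-\kappa}$. The probability in question is at most $(Q^t1)(u)\le\|Q^t1\|/\sqrt{\pi_u}\le\sqrt m\,e^{-\kappa t}$.
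\end{proof}

\paragraph{Diameter}
We recall a standard bound, with the Chebyshev polynomial proof of \cite{CFM}.

\begin{lemma}\label{diam}
$\diam G\le1+\log(2m)/\sqrt\gamma$.
\end{lemma}

\begin{proof}
Let $x,y$ be at distance $j+1=\diam G$, and let $p$ be the Chebyshev polynomial of degree $j$. Thus $|p|\le1$ on $[-1,1]$, and $p(\cosh z)=\cosh jz$. For $i\ge2$ we have $\lambda_i+\gamma\in[-1,1]$, so expanding in eigenfunctions gives
\[
0=\ip{1_x}{p(P+\gamma I)1_y}\ge p(1+\gamma)\pi_x\pi_y-\sqrt{\pi_x\pi_y}.
\]
Since $1+\gamma\ge\cosh\sqrt\gamma$ for $\gamma\le2$, it follows that $m\ge p(1+\gamma)\ge\cosh(j\sqrt\gamma)\ge e^{j\sqrt\gamma}/2$.
\end{proof}

\section{Proof of main result}

Let $G$ be $\ell$-good, and fix
\[
s=\lceil\ell/(6\Delta)\rceil .
\]

\subsection{Properties of the edge-process}

The $\ell$-good property enters only through the next observation.

\begin{observation}\label{pair}
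Suppose the neighbours of a vertex $y$ are split into pairs, and each pair is joined by a path in $G-y$. Then one of these paths has more than $6(s-1)$ vertices.
\end{observation}

\begin{proof}
Close each path into a cycle through $y$. The edges lying in an odd number of these cycles form an even subgraph which includes all edges at $y$. If the longest path has $h$ vertices, then $\ell\le1+\Delta h/2\le\Delta h$. Hence $h\ge\ell/\Delta>6(s-1)$.
\end{proof}

Call an edge \emph{blue} until it is first crossed. Divide the $E$-process into rounds $0,1,2,\dots$. In each round the particle follows blue edges for as long as it can, possibly for no steps, and then makes one random step. Let $W(t)$ be the vertex at which round $t$ begins. Let $T$ be the least $t$ such that $\{W(0),\dots,W(t)\}$ meets every induced path of $G$ with $s$ vertices.

\begin{lemma}\label{reduce}
For every rule $\mathcal A$, the sequence $W$ is a simple random walk, and the $E$-process visits all vertices within $m+T$ steps.
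\end{lemma}

\begin{proof}
Suppose the blue graph is even when round $t$ begins, as it is for $t=0$. On reaching a vertex other than $W(t)$ by a blue edge, the particle has used an odd number of blue edges there in this round, so it can continue. The blue part of the round is therefore a closed trail. It leaves the blue graph even, and leaves the particle at $W(t)$ with no blue edge there. So, given the past, $W(t+1)$ is a uniform neighbour of $W(t)$. Induction gives the first claim.

Stop when the blue part of round $T$ ends. At most $m+T$ steps have been made, and all blue edges lie inside $U=V\setminus\{W(0),\dots,W(T)\}$. Suppose $v$ is unvisited, so that all its edges are blue. Split the blue graph into edge-disjoint cycles. The cycles through $v$ pair up the neighbours of $v$, and connect each pair in $G[U]-v$. Join each pair by a shortest path in $G[U]-v$. These paths are induced in $G$, and by Observation \ref{pair} one of them has at least $s$ vertices. Its first $s$ vertices lie in $U$, contrary to the definition of $T$.
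\end{proof}

\subsection{Cover time of the $E$-process}

It remains to bound $\E T$. We use the fact that, for $a,\tau>0$,
\begin{equation}\label{mean}
\Pr(T>t)\le e^{a-t/\tau}\ \text{ for all integers }t\ge0
\qquad\Longrightarrow\qquad
\E T\le1+(a+1)\tau .
\end{equation}

\paragraph{The case $\ell=O(\log n)$}
There are at most $n\Delta^s$ paths with $s$ vertices, so Lemma \ref{avoid} with $b=k=0$ gives
\begin{equation}\label{short}
\Pr(T>t)\le n\Delta^s\sqrt m\;e^{-ts\gamma/(3m)}.
\end{equation}
If $\Delta$ is bounded and $\ell=O(\log n)$, then \eqref{mean} gives $\E T=O(n\log n/(\ell\gamma))$, as required. An $\ell$-good graph is also $\min(\ell,\log n)$-good, so this already proves \eqref{old} for all $\ell$. In particular it proves the bound $O(n+n\log n/\ell)$ for expanders.

\paragraph{The general case}
For larger $\ell$ the factor $\Delta^s$ is too wasteful. We identify a path $S$ with its vertex set, and write $N(S)$ for the set of vertices outside $S$ with a neighbour in $S$. The next two lemmas show that $|N(S)|$ controls both the number of rays from $S$ and the cost of including $S$ in the union bound.

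\begin{lemma}\label{rays}
A path $S$ with at most $s$ vertices has $|N(S)|$ disjoint rays of length $s$. Moreover, $\diam G\ge s$.
\end{lemma}

\begin{proof}
Let $D_i$ be the set of vertices at distance $i$ from $S$. We claim that, for $1\le i<s$, each $y\in D_i$ has a neighbour in $D_{i+1}$ whose only neighbour in $D_i$ is $y$.

If not, every neighbour of $y$ has a shortest path to $S$ which avoids $y$. Such a path has at most $i+1\le s$ vertices outside $S$. Going through $S$, any two neighbours of $y$ are then joined in $G-y$ by a path with at most $3s$ vertices. As $s\ge2$, we have $3s\le6(s-1)$, contradicting Observation \ref{pair}.

The claim gives injections $N(S)=D_1\to D_2\to\dots\to D_s$ along edges, and these trace out the rays. Taking $S$ to be a single vertex shows that $\diam G\ge s$.
\end{proof}

\begin{lemma}\label{count}
Summing over the induced paths $S=x_1\dots x_s$ of $G$, we have $\sum_Se^{-|N(S)|}\le n$.
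\end{lemma}

\begin{proof}
Grow a random induced path from a uniform vertex $x_1$. Choose $x_{i+1}$ uniformly from the set $C_i$ of vertices $x$ for which $x_1\dots x_ix$ is an induced path, stopping if $C_i$ is empty. For a given $S$, the sets $C_i\setminus\{x_{i+1}\}$, $i<s$, are disjoint subsets of $N(S)$. So $S$ is produced with probability
\[
\frac1n\prod_{i<s}\frac1{|C_i|}\ \ge\ \frac1n\prod_{i<s}e^{-(|C_i|-1)}\ \ge\ \frac1n\,e^{-|N(S)|}.
\]
These probabilities sum to at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $L=\log(2m)$, $k=\lceil s/L\rceil\le s$ and $\tau=67m/(s\gamma)$. Lemmas \ref{rays} and \ref{diam} give $s\le1+L/\sqrt\gamma$. Hence $k\le2+1/\sqrt\gamma\le4/\sqrt\gamma$, and so $3/\gamma+4k^2\le67/\gamma$.

Let $S$ be an induced path with $s$ vertices. Apply Lemma \ref{avoid} to the rays of Lemma \ref{rays}, cut to length $k$. For $t\ge\tau L$, the walk $W$ misses $S$ in steps $0,\dots,t$ with probability at most
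\[
\sqrt m\,\exp\left(-\frac t\tau\left(1+\frac ks|N(S)|\right)\right)\le\sqrt m\;e^{-t/\tau}e^{-|N(S)|}.
\]
Summing over $S$ by Lemma \ref{count},
\[
\Pr(T>t)\le n\sqrt m\;e^{-t/\tau}\le e^{2L-t/\tau}.
\]
For $t<\tau L$ the last expression exceeds $1$, so it bounds $\Pr(T>t)$ for all $t$. By Lemma \ref{reduce} and \eqref{mean},
\[
C_G\le m+1+(2L+1)\tau .
\]
Finally $L\le2\log n$ and $1\le\tau\le402\,\Delta m/(\ell\gamma)$, which gives the theorem.
\end{proof}

\section{Discussion and examples}\label{examples}

\subsection{Graphs with $\ell$ much larger than $\log n$}

For graphs of bounded degree and constant gap, Lemmas \ref{diam} and \ref{rays} force $\ell=O(\log n)$, so \eqref{short} is all that is needed. With a small gap, $\ell$ can be much larger. The $n$-cycle is $n$-good and has $\gamma=\Theta(n^{-2})$. Here Theorem \ref{main} reads $O(n^2\log n)$, while \eqref{old} reads $O(n^3)$.

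For a less degenerate example, take an expander of constant even degree and logarithmic girth on $N$ vertices \cite{LPS}, and replace each edge by a path of length $q\le N$. The result is $\ell$-good with $\ell=\Omega(q\log n)$, and has $\gamma=\Theta(q^{-2})$ (compare the stretched expanders of \cite{OP}). Theorem \ref{main} gives $O(nq)$, against $O(nq^2)$ from \eqref{old}.

\subsection{Tail bound and the adversary}

The proof shows that, for every integer $t\ge0$, some vertex is unvisited after $m+t$ steps with probability at most $4m^2\exp(-t\ell\gamma/(402\Delta m))$. The time $T$ depends on $W$ alone. So this bound and Theorem \ref{main} remain true if $W$ is sampled in advance and shown to an adversary who controls $\mathcal A$.

\begin{thebibliography}{99}

\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi. Deterministic simulation in LOGSPACE. \emph{Proc. 19th ACM STOC} (1987), 132--140.

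\bibitem{AF} D. Aldous and J. Fill. \emph{Reversible Markov Chains and Random Walks on Graphs}. Unfinished monograph, 2002.

\bibitem{AM} N. Alon and V. D. Milman. $\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators. \emph{J. Combin. Theory Ser. B} 38 (1985), 73--88.

\bibitem{BCF} P. Berenbrink, C. Cooper and T. Friedetzky. Random walks which prefer unvisited edges. Exploring high girth even degree expanders in linear time. arXiv:1204.1939 (2012). Journal version in \emph{Random Structures Algorithms} 46 (2015).

\bibitem{CFM} F. R. K. Chung, V. Faber and T. A. Manteuffel. An upper bound on the diameter of a graph from eigenvalues associated with its Laplacian. \emph{SIAM J. Discrete Math.} 7 (1994), 443--457.

\bibitem{CF} C. Cooper and A. Frieze. Vacant sets and vacant nets: Component structures induced by a random walk. arXiv:1404.4403.

\bibitem{Fe} U. Feige. A tight lower bound on the cover time for random walks on graphs. \emph{Random Structures Algorithms} 6 (1995), 433--438.

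\bibitem{Jo} T. Johansson. The cover time of a biased random walk on a random regular graph of odd degree. \emph{Electron. J. Combin.} 27(4) (2020), P4.11.

\bibitem{KNV} D. Kr\'al', S. Norin and J. Volec. A bound on the inducibility of cycles. arXiv:1801.01556.

\bibitem{LPS} A. Lubotzky, R. Phillips and P. Sarnak. Ramanujan graphs. \emph{Combinatorica} 8 (1988), 261--277.

\bibitem{OP} R. I. Oliveira and Y. Peres. Random walks on graphs: new bounds on hitting, meeting, coalescing and returning. arXiv:1807.06858.

\bibitem{OS} T. Orenshtein and I. Shinkar. Greedy random walk. \emph{Combin. Probab. Comput.} 23 (2014). arXiv:1101.5711.

\bibitem{PG} N. Pippenger and M. C. Golumbic. The inducibility of graphs. \emph{J. Combin. Theory Ser. B} 19 (1975), 189--203.

\end{thebibliography}

\end{document}
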